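\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\DAExt}{\mathsf{DAExt}}
\newcommand{\SROLBP}{\mathsf{SROLBP}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\bias}{\mathsf{bias}}
\newcommand{\poly}{\mathsf{poly}}

\title{Directional Affine Extractors from Subset Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directional affine extractor maps a random point $X$ of an unknown affine
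subspace of $\F_2^n$ to bits that look uniform even given the output at a
shifted point $X+a$. Li and Zhong (CCC '24) constructed such extractors with
small error for linear and slightly sublinear entropy, by composing somewhere
condensers, non-malleable extractors and correlation breakers.

We give a short, elementary proof of their theorem. Our extractor assigns a
fixed integer weight $w_i$ to the $i$'th input bit and outputs consecutive
coefficients of $\prod_i(1+x_it^{w_i})\in\F_2[t]$. It achieves:
\begin{itemize}
\item output length $\Omega(n)$ and error $2^{-\Omega(n)}$ for entropy
$\delta n$, for every constant $\delta>0$;
\item output length $n^{\Omega(1)}$ and error $2^{-n^{\Omega(1)}}$ for entropy
$O(n(\log\log n)^2/\log n)$, which covers both the sublinear extractor and the
sublinear disperser in that work.
\end{itemize}
The analysis reduces the problem, by Gaussian elimination and Cauchy--Schwarz,
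to counting subset sums in a dense set of integers. The only result it quotes
is Mertens' estimate for $\prod_{p\le K}(1-1/p)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{affine source} of entropy $k$ is a uniformly random point of a
$k$-dimensional affine subspace of $\F_2^n$, and an \emph{affine extractor} is
a single function whose output is nearly uniform on all such sources. Besides
producing randomness, these functions supply hard instances for several models
of computation. Bourgain~\cite{Bou07} used sum-product estimates to construct
affine extractors with exponentially small error for any linear entropy.
Yehudayoff~\cite{Yeh11} and Li~\cite{Li11} later reached slightly sublinear
entropy.

Gryaznov, Pudl\'ak, and Talebanfard~\cite{GPT22} asked for more: the output
should stay random when the value at a shifted input is revealed. We use the
multi-bit form of their notion from~\cite{LZ24a}. Below, $U_m$ is uniform on
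$\bin^m$ and independent of everything else, and $\approx_\eps$ indicates
statistical distance at most $\eps$.

\begin{definition}[Directional affine extractor]
Let $\DAExt:\bin^n\to\bin^m$. Suppose that for all affine sources $X$ of
entropy at least $k$ and all $a\in\F_2^n\setminus\{0\}$,
\[(\DAExt(X),\DAExt(X+a))\approx_\eps(U_m,\DAExt(X+a)).\]
Then $\DAExt$ is called a \emph{directional affine extractor} for entropy $k$
with error $\eps$. It is called a \emph{directional affine disperser} for
entropy $k$ if, for all such $X$ and $a$, there is a value of $\DAExt(X+a)$
conditioned on which $\DAExt(X)$ takes all $2^m$ values.
\end{definition}

The motivation comes from \emph{linear branching programs}, whose nodes query
linear forms of the input. Such a program is \emph{strongly read-once} (an
$\SROLBP$) if at every node, the span of the queries on paths leading to the
node intersects trivially the span of the queries at or after it. It is shown
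in~\cite{GPT22} that directional affine extractors are hard on average for
$\SROLBP$s, and a construction is given there for entropy above $2n/3$.
Chattopadhyay and Liao~\cite{CL23} then obtained a nearly optimal size bound,
with polynomially small correlation, from sumset extractors.

The main theorem of Li and Zhong~\cite{LZ24a} gives explicit directional affine
extractors for entropy $\delta n$ with linear output length and exponentially
small error. It also gives $n^{\Omega(1)}$ output bits with error
$2^{-n^{\Omega(1)}}$ for entropy $O(n(\log\log\log n)^2/\log\log n)$, and
dispersers with $n^{\Omega(1)}$ output bits for entropy
$O(n(\log\log n)^2/\log n)$. Their proof combines a condenser built from
dimension expanders, a seeded non-malleable extractor, a low-degree correlation
breaker, and an XOR lemma for polynomials.

The same authors have since handled arbitrary affine tampering without fixed
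points, first for polylogarithmic entropy with polynomially small
error~\cite{LZ24b}, and recently with small error~\cite{LZ26}. The latter work
is the closest to ours. It achieves exponentially small error at every constant
rate, and error $2^{-n^{1-\gamma}}$ for entropy $O_\gamma(n/\log n)$, through
an iterative construction with a correlation breaker that is analyzed by
successive conditioning. Li~\cite{Li26} has also obtained sumset extractors
with exponentially small error at every constant rate, using condensers, rank
estimates and approximate duality.

\subsection{Our Results}

We reprove the main theorem of~\cite{LZ24a} without using any auxiliary
extractor, condenser, expander or correlation breaker. Each output bit of our
function is the parity of the number of solutions to a subset sum instance.
One statement covers all parameter ranges.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $K\ge2$ and
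$n\ge K^{50K}$ be integers, and let $m=\lfloor n/K^{50K}\rfloor$. Then there is
a function $\DAExt:\bin^n\to\bin^m$ that is both a directional affine extractor
with error $2^{-m}$ and a directional affine disperser, for entropy
$cn(\log K)/K$. It is computable in time $\poly(n)$, uniformly in $K$.
\end{theorem}

A constant $K$ gives the result for linear entropy.

\begin{theorem}\label{thm:linear}
Fix $0<\delta\le1$. Then there are explicit directional affine extractors for
entropy $\delta n$ with $\Omega(n)$ output bits and error $2^{-\Omega(n)}$.
\end{theorem}

A growing $K$ gives an extractor at the entropy where~\cite{LZ24a} obtains a
disperser. The next theorem thus contains both of their sublinear results.

\begin{theorem}\label{thm:sublinear}
Fix $0<\gamma<1$. Then there are explicit functions with
$m\ge\lfloor n^{1-\gamma}\rfloor$ output bits that are directional affine
extractors with error $2^{-m}$, and also directional affine dispersers, for
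entropy $O_\gamma(n(\log\log n)^2/\log n)$.
\end{theorem}

The lower bound for branching programs follows by the reduction
of~\cite{GPT22}.

\begin{theorem}\label{thm:bp}
There are an explicit $f:\bin^n\to\bin$ and a bound
$s=2^{n-O(n(\log\log n)^2/\log n)}$ such that every $\SROLBP$ of size at most
$s$ agrees with $f$ on at most a $\frac12+2^{-\Omega(\sqrt n)}$ fraction of
inputs.
\end{theorem}

Our contribution is the construction and its proof, not the parameters: the
entropy bound of~\cite{LZ26} is better by a factor of $(\log\log n)^2$, and
their tampering model is more general. We do not treat the separate results
of~\cite{LZ24a} on condensers and on hardness in $\mathsf{AC}^0$.

\subsection{Overview of the Techniques}

\paragraph{From subspaces to sets of integers.}
Index the input bits by distinct positive integers, which serve as their
weights. Let $e_M$ be the sum of all multilinear monomials whose indices add up
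to $M$. Suppose the first nonzero coordinate of a vector $v$ is $i$. Then the
derivative of $e_M$ in direction $v$ is $e_{M-i}$, with the variable $x_i$
omitted, plus monomials of smaller weight. The later coordinates of $v$ affect
only the lighter monomials. So the one feature of a $k$-dimensional subspace
that matters is its set $B$ of $k$ leading positions. If $M$ is a sum of
distinct elements of $B$, then some iterated derivative of $e_M$ along the
subspace is the constant $1$, and $e_M$ is nonconstant on every coset.

\paragraph{Small error and the shift.}
Consider linear entropy and weights of size $O(n)$. If $M$ is a sum of $d=O(1)$
distinct elements of $B$ in $\Omega(n^{d-1})$ ways, then there are $\Omega(n)$
good leading positions for each successive derivative. Applying Cauchy--Schwarz
$d-1$ times then gives bias $2^{-\Omega(n)}$. The shift by $a$ needs no new
idea, since it is just one more derivative.

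\paragraph{Counting representations.}
It remains to represent $M$ in many ways, for an arbitrary dense set $B$. The
obstruction is divisibility, and we remove it by using weights with no small
prime factor. Every large even number is then a sum of popular elements of
$B+B$, and a collision count turns one such expression into many
representations.

\paragraph{Related ideas.}
The individual tools are classical. Bounding bias by repeated differentiation
is the method of Gowers norms~\cite{Gow01,VW08}. Sawin and Tao~\cite{ST16} use
Gaussian elimination and extremal monomials to bound slice rank, and Ben-Sasson
and Kopparty~\cite{BK12} obtain affine dispersers by finding a coefficient that
survives restriction. Weighted sums of input bits appear in the read-once lower
bound of Savick\'y and \v{Z}\'ak~\cite{SZ00}. Subset sums of dense sets were
studied by Alon~\cite{Alo87} and S\'ark\"ozy~\cite{Sar94}, among others, and
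the last step of Lemma~\ref{lem:popular} is the argument of Erd\H{o}s and
Graham~\cite{EG72} for the Frobenius problem. To our knowledge, the polynomials
$e_M$ have not previously been analyzed as extractors.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and standard facts.
Section~\ref{sec:sums} counts subset sums. Section~\ref{sec:daext} presents the
extractor and proves the four theorems, and Section~\ref{sec:open} lists some
questions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$ and $\varphi$ for Euler's function. The interval
$(W,2W)$ consists of the integers strictly between $W$ and $2W$.

\subsection{Weights, Derivatives and Leading Positions}

Coordinates are indexed by a finite set $I$ of positive integers. Every
function $g:\F_2^I\to\F_2$ is uniquely a sum of monomials
$x_S=\prod_{i\in S}x_i$ with $S\subseteq I$. The \emph{weight} of $x_S$ is
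$w(S)=\sum_{i\in S}i$. We put
\[D_vg(x)=g(x+v)+g(x),\qquad \bias_X(g)=\bigl|\E(-1)^{g(X)}\bigr|.\]
For $v\ne0$, let $\lead(v)$ be the least $i$ with $v_i=1$. For a subspace $V$,
let $\lead(V)=\{\lead(v):0\ne v\in V\}$. Gaussian elimination shows that
$|\lead(V)|=\dim V$.

\begin{lemma}\label{lem:cs}
Let $X$ be uniform on a coset of $V$, and let
$\emptyset\ne C\subseteq\lead(V)$. Then for every $g$,
\[\bias_X(g)^2\le2^{-|C|}+\max\{\bias_X(D_vg):0\ne v\in V,\ \lead(v)\in C\}.\]
\end{lemma}

\begin{proof}
For each $i\in C$ pick a vector of $V$ with leading position $i$. These vectors
span a space $V'$ of dimension $|C|$ with $\lead(V')=C$. Let $v,v'$ be
independent and uniform in $V'$. Shifting $X$ by an element of $V'$ preserves
its distribution, so
\[\bias_X(g)^2\le\E_X\bigl(\E_v(-1)^{g(X+v)}\bigr)^2
=\E_{X,v,v'}(-1)^{g(X+v)+g(X+v')}=\E_v\E_X(-1)^{D_vg(X)}.\]
The term $v=0$ contributes $2^{-|C|}$.
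\end{proof}

\subsection{Two Classical Facts}

\begin{theorem}[Mertens; see {\cite[Theorem 429]{HW}}]\label{thm:mertens}
There is a constant $c_0$ such that for all integers $K\ge2$,
\[\frac{K!}{\varphi(K!)}=\prod_{p\le K,\ p\text{ prime}}(1-1/p)^{-1}\le c_0\log K.\]
\end{theorem}

The second fact is a weak form of Kneser's theorem. We include its standard
proof by the Dyson transform (see~\cite[Chapter 5]{TV06}).

\begin{lemma}\label{lem:growth}
Let $S$ generate a finite abelian group $H$, with $0\in S$. Then every nonempty
$A\subseteq H$ satisfies $|A+S+S|\ge\min\{|H|,|A|+|S|\}$. In particular, if
$K|S|\ge|H|$ for an integer $K$, then every element of $H$ is a sum of $2K$
elements of $S$.
\end{lemma}

\begin{proof}
Among the pairs $(A',S')$ with $A\subseteq A'$, $0\in S'$,
$A'+S'\subseteq A+S$ and $|A'|+|S'|=|A|+|S|$, take one with $|S'|$ minimal. For
$z\in A'$, the pair $(A'\cup(S'+z),\,S'\cap(A'-z))$ also meets these
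conditions, so minimality gives $S'+z\subseteq A'$. Hence $A'$ is a union of
cosets of the subgroup $G$ generated by $S'$, and so is $A'+S\supseteq A'$. If
$A'+S=A'$, then $A'=H$. Otherwise $|A'+S|\ge|A'|+|G|\ge|A|+|S|$. Since
$A'\subseteq A+S$, the inequality follows. For the last statement, apply it $K$
times starting from $A=\{0\}$.
\end{proof}

\section{Subset Sums of Dense Sets}\label{sec:sums}

Let $r_d(M,B)$ be the number of ordered $d$-tuples of \emph{distinct} elements
of $B$ with sum $M$. The goal of this section is the following estimate.

\begin{theorem}\label{thm:sums}
Let $K\ge2$ and $W\ge K^{50K}$ be integers. Let $B\subseteq(W,2W)$ be a set of
at least $6W/K$ integers, all coprime to $K!$. Then for every integer $M$ with
$9KW\le M\le11KW$, there is $d\le11K$ such that
$r_d(M,B)\ge K^{-25K}W^{d-1}$.
\end{theorem}

Fix $K,W,B$ as in the theorem, and put $B_s=B\cap(s-B)$. Call $s$
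\emph{popular} if $|B_s|\ge|B|^2/(4W)$, and let $P$ be the set of popular
integers. The elements of $B$ are odd, so $B+B$, and hence $P$, consists of
even integers in $(2W,4W)$.

\begin{lemma}\label{lem:popular}
Every even integer $M'\ge8KW$ is a sum of elements of $P$, with repetitions
allowed.
\end{lemma}

\begin{proof}
As $|B+B|\le W$, at most a quarter of the pairs in $B^2$ have an unpopular sum.
Since $|B_s|\le|B|$ for all $s$, we get $|P|\ge3|B|/4>4W/K$.

Let $q=\gcd(P)$. Then $q|P|\le\max P<4W$, so $q<K$. By a union bound over
three independent random elements of $B$, there exist $b_1,b_2,b_3\in B$ whose
three pairwise sums are popular. Thus $q$ divides
\[(b_1+b_2)+(b_1+b_3)-(b_2+b_3)=2b_1.\]
But $b_1$ is coprime to $K!$ and therefore to $q$. Hence $q=2$.

Fix $s_0\in P$. Elements of $P$ differ by less than $2W<s_0$, so they are
distinct modulo $s_0$. Their residues include $0$ and generate the group of
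even residues modulo $s_0$, which has order less than $4W<K|P|$. By
Lemma~\ref{lem:growth}, $M'$ is congruent modulo $s_0$ to a sum of $2K$
elements of $P$. That sum is less than $8KW$, so adding copies of $s_0$ to it
gives $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Put $\tau=W/K^2$, so that $|B_s|\ge\tau$ for every $s\in P$. We first allow
repeated entries, and show that for some $d$,
\begin{equation}\label{eq:count}
\text{at least }\tau^d/(6KW)\text{ tuples in }B^d\text{ have sum }M.
\end{equation}

Let $M'$ be even with $8KW\le M'\le11KW$. By Lemma~\ref{lem:popular},
$M'=s_1+\dots+s_L$ with all $s_j\in P$, and $L\le6K$ because $s_j>2W$. The set
$B_{s_1}\times\dots\times B_{s_L}$ contains at least $\tau^L$ tuples, whose
sums take at most $LW$ values. By Cauchy--Schwarz, at least $\tau^{2L}/(6KW)$
ordered pairs $(b,b')$ of these tuples have equal sums. Each pair gives a
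different tuple
\[(b_1,\dots,b_L,\ s_1-b'_1,\dots,s_L-b'_L)\in B^{2L}\]
with sum $M'$. For even $M$, this proves~\eqref{eq:count} with $d=2L$. For odd
$M$, apply it to $M'=M-z$ for each $z\in B$. At least $|B|/(6K)\ge\tau$ choices
of $z$ lead to the same $L$, and appending $z$ proves~\eqref{eq:count} with
$d=2L+1$.

Since $B\subseteq(W,2W)$, the range of $M$ forces $3\le d\le11K$. As
$6K\le K^{2K}$, the count in~\eqref{eq:count} is at least $K^{-24K}W^{d-1}$.
Now consider a tuple with sum $M$ in which positions $i<j$ agree. It is
determined by its entries outside position $j$ and one fixed position other
than $i,j$. So the number of tuples with a repeated entry is at most
$\binom d2W^{d-2}\le61K^2W^{d-2}$. This is at most $\frac12K^{-24K}W^{d-1}$
because $W\ge K^{50K}$. At least $K^{-25K}W^{d-1}$ tuples remain.
\end{proof}

\section{Directional Affine Extractor}\label{sec:daext}

\subsection{The Bias of Full Polynomials}

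The following property records all that we need to know about a polynomial.

\begin{definition}
Let $B\subseteq I$. A function $g:\F_2^I\to\F_2$ is \emph{$(M,B)$-full} if all
its monomials have weight at most $M$, and it contains every monomial $x_S$
with $S\subseteq B$ and $w(S)=M$.
\end{definition}

Fullness is preserved when $B$ is replaced by a subset, and when monomials of
weight less than $M$ are added to $g$. The only $(0,B)$-full function is the
constant $1$.

\begin{lemma}\label{lem:derivative}
If $g$ is $(M,B)$-full and $\lead(v)=i\in B$, then $D_vg$ is
$(M-i,B\setminus\{i\})$-full.
\end{lemma}

\begin{proof}
For a monomial $x_T$ of $g$ we have $D_vx_T=\sum_Rx_{T\setminus R}$, where $R$
ranges over the nonempty subsets of $\{j\in T:v_j=1\}$. Here $w(R)\ge i$, with
equality only for $R=\{i\}$. So every term has weight at most $M-i$, with
equality only if $w(T)=M$ and $R=\{i\}$. Thus, for
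$S\subseteq B\setminus\{i\}$ with $w(S)=M-i$, the coefficient of $x_S$ in
$D_vg$ equals the coefficient of $x_{S\cup\{i\}}$ in $g$, which is $1$.
\end{proof}

\begin{lemma}\label{lem:bias}
Let $X$ be uniform on a coset of $V$, and let $B\subseteq\lead(V)$ with
$|B|\le W$. Suppose that $g$ is $(M,B)$-full and that
$r_d(M,B)\ge\rho W^{d-1}$, where $d\ge1$ and $\rho>0$. Then
\[\bias_X(g)\le2\cdot2^{-\rho W/4^d}.\]
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=1$, then $M\in B$. Take $v\in V$ with
$\lead(v)=M$. By Lemma~\ref{lem:derivative}, $D_vg$ is the constant $1$. So
shifting by $v$ flips $g$, and $\bias_X(g)=0$.

For $d\ge2$, write $r_d(M,B)=\sum_{i\in B}r_{d-1}(M-i,B\setminus\{i\})$, and
let $C$ be the set of $i$ whose term is at least $(\rho/2)W^{d-2}$. The terms
outside $C$ add up to at most $(\rho/2)W^{d-1}$, and no term exceeds $W^{d-2}$.
Hence $|C|\ge\rho W/2$. If $v\in V$ has $\lead(v)\in C$, then by
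Lemma~\ref{lem:derivative} the induction hypothesis applies to $D_vg$ with
parameters $d-1$ and $\rho/2$. Lemma~\ref{lem:cs} now gives
\[\bias_X(g)^2\le2^{-\rho W/2}+2\cdot2^{-2\rho W/4^d}
\le4\cdot2^{-2\rho W/4^d}.\qedhere\]
\end{proof}

\subsection{The Construction}

\begin{algorithm}[H]
\caption{$\DAExt(x)$}\label{alg:daext}
\smallskip
\textbf{Input:} an $n$ bit string $x$, and an integer $K\ge2$ with
$n\ge K^{50K}$.

\textbf{Output:} a string of $m=\lfloor n/K^{50K}\rfloor$ bits.

\textbf{Parameters:} $W=K!\,\lceil n/\varphi(K!)\rceil$ and $N=10KW$. The set
$I$ consists of the $n$ smallest integers in $(W,2W)$ that are coprime to $K!$.
\begin{enumerate}
\item Index the bits of $x$ by $I$, and expand
$\prod_{i\in I}(1+x_it^i)=\sum_Me_M(x)\,t^M$ in $\F_2[t]$.
\item Output $(e_{N+1}(x),\dots,e_{N+m}(x))$.
\end{enumerate}
\end{algorithm}

The interval $(W,2W)$ contains $\varphi(K!)\lceil n/\varphi(K!)\rceil\ge n$
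integers coprime to $K!$, so $I$ is well defined. Since $\varphi(K!)\le n$,
Theorem~\ref{thm:mertens} gives
\begin{equation}\label{eq:W}
m\le n\le W\le2c_0n\log K.
\end{equation}
The product has degree at most $2nW$, so the algorithm runs in time $\poly(n)$.
Expanding it shows that $e_M(x)=\sum_{S\subseteq I,\,w(S)=M}x_S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=12c_0+1$, and write $F=\DAExt$. Let $X$ be uniform on a coset of $V$,
where $\dim V\ge cn(\log K)/K$, and let $a\ne0$. Put
\[i=\lead(a),\qquad B=\lead(V)\setminus\{i\}.\]
By~\eqref{eq:W}, $|B|\ge\dim V-1\ge6W/K$. So $K,W,B$ satisfy the hypotheses of
Theorem~\ref{thm:sums}.

For $u\in\F_2^m$, let $F_u=\sum_ju_je_{N+j}$. If $u\ne0$, then $F_u$ is
$(N+j,I)$-full, where $j$ is the largest index with $u_j=1$. Every nontrivial
parity of the bits of $(F(x),F(x+a))$ has the form
\[g(x)=F_u(x)+F_{u'}(x+a)=F_{u+u'}(x)+D_aF_{u'}(x),\qquad(u,u')\ne(0,0).\]
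There are two cases.
\begin{description}
\item[Case 1: $u=u'$.] Then $g=D_aF_u$ with $u\ne0$. By
Lemma~\ref{lem:derivative}, $g$ is $(N+j-i,I\setminus\{i\})$-full for some
$1\le j\le m$.
\item[Case 2: $u\ne u'$.] Then $F_{u+u'}$ is $(N+j,I)$-full for some
$1\le j\le m$. By Lemma~\ref{lem:derivative}, any monomial of $D_aF_{u'}$ has
weight at most $N+m-i$, which is less than $N$ because $i>W\ge m$. So $g$ is
also $(N+j,I)$-full.
\end{description}
In both cases $g$ is $(M,B)$-full for some $M$ between $N-2W\ge9KW$ and
$N+W\le11KW$. By Theorem~\ref{thm:sums}, Lemma~\ref{lem:bias} applies with
$\rho=K^{-25K}$ and some $d\le11K$. Since $4^d\le K^{22K}$, we have
$\rho W/4^d\ge K^{-47K}n\ge K^{3K}m\ge64m$. Therefore
\begin{equation}\label{eq:bias}
\bias_X(g)\le2^{1-64m}\le2^{-4m}.
\end{equation}

By Fourier inversion on $\F_2^{2m}$, it follows that for all $y,y'\in\bin^m$,
\[\bigl|\Pr[F(X)=y,\ F(X+a)=y']-2^{-2m}\bigr|\le2^{-4m}.\]
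Every pair $(y,y')$ thus has positive probability, so $F$ is a directional
affine disperser. Summing over $(y,y')$ shows that $(F(X),F(X+a))$ is within
$2^{-2m-1}$ of $U_{2m}$. Then $(U_m,F(X+a))$ is also within $2^{-2m-1}$ of
$U_{2m}$, and the triangle inequality bounds the error by $2^{-2m}\le2^{-m}$.
\end{proof}

\subsection{Linear and Sublinear Entropy}

It remains to choose $K$. Throughout, $n$ is sufficiently large.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $K\ge2$ with $c(\log K)/K\le\delta$. Then $m=\Omega(n)$ in
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
Take $K=\lfloor\gamma\log n/(50\log\log n)\rfloor$. Then
$K^{50K}\le(\log n)^{50K}\le n^\gamma$, so $m\ge\lfloor n^{1-\gamma}\rfloor$.
The entropy required is $cn(\log K)/K=O_\gamma(n(\log\log n)^2/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
We use the following result of~\cite{GPT22}. Suppose $\bias_X(D_af)\le\eps$ for
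all $a\ne0$ and all affine sources $X$ of entropy at least $k$. Then an
$\SROLBP$ of size at most $\eps2^{n-k-1}$ agrees with $f$ on at most a
$\frac12+\sqrt{\eps/2}$ fraction of inputs. Let $f$ be the first output bit of
the function in Theorem~\ref{thm:sublinear}, with $\gamma=1/2$.
By~\eqref{eq:bias}, we may take $\eps=2^{-\sqrt n}$ and
$k=O(n(\log\log n)^2/\log n)$.
\end{proof}

\section{Open Problems}\label{sec:open}

Can an equally direct construction match~\cite{LZ26}, by removing the factor
$(\log\log n)^2$ or by resisting general affine tampering? It would also be
interesting to know whether the polynomials $e_M$ extract from entropy well
below $n/\log n$. Our analysis stops there because of the factor $4^d$ in
Lemma~\ref{lem:bias}, although a single representation of $M$ already makes
$e_M$ nonconstant on the source.

\end{document}
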